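\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Orm}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\nbar}{\bar{\mathfrak{n}}}
\newcommand{\Nbar}{\overline{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\setlist[enumerate]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
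\newtheorem{prop}[theorem]{Proposition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Branching of all irreducible unitary
$\mathrm{O}(1,n+1)$-representations to symmetric subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Pi$ be an arbitrary irreducible unitary representation of $\Orm(1,n+1)$, $n\geq2$. We determine the direct integral decomposition, with multiplicities, of the restriction of $\Pi$ to $\Orm(1,n)$ and to every non-compact symmetric subgroup $\Orm(1,m+1)\times\Orm(n-m)$. This covers the complementary series induced from arbitrary representations of $\Orm(n)$ and the unitary representations with $(\g,K)$-cohomology for arbitrary coefficients, including the discrete series. The restriction splits into two parts, attached to the open and to the closed orbit of the subgroup on the sphere $S^n$. Both parts are computed as Euler characteristics of a Bernstein--Gelfand--Gelfand complex.
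\end{abstract}

\section*{Introduction}

The cohomology of a compact hyperbolic manifold with coefficients in a finite-dimensional representation $F$ of $\Orm(1,n+1)$ is governed by the unitary representations which have $(\g,K)$-cohomology with coefficients in $F$ (see \cite{BW}). As $F$ varies, these representations exhaust the unitary dual outside the unitary principal series and the complementary series. Their restrictions to the stabilizers $\Orm(1,m+1)\times\Orm(n-m)$ of totally geodesic subspaces are relevant to automorphic forms through the restriction principle of Burger--Sarnak \cite{BS}. In this article we decompose these restrictions for the whole unitary dual.

Two earlier works are closest to ours. M\"ollers--Oshima \cite{MO} treat every $m$, for the unitary constituents of principal series induced from a character. Weiske \cite{W} treats the subgroup $\Orm(1,n)$, for the unitary constituents of principal series induced from $\bigwedge^p(\C^n)$, and thereby the cohomological representations with trivial coefficients. His proof continues a Plancherel formula analytically, using the symmetry breaking operators for differential forms of Kobayashi--Speh \cite{KS2}. Individual discrete summands had been found by Speh--Venkataramana \cite{SV}, Zhang \cite{Z}, Kobayashi--Speh \cite[Chapter~15]{KS1} and M\"ollers--{\O}rsted--Zhang \cite{MOZ}.

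For general representations, Kobayashi--Speh \cite{KS3} state interlacing conditions for the existence of symmetry breaking operators between smooth representations with regular integral infinitesimal character, in the case $m=n-1$. For non-tempered representations the existence of such an operator does not decide whether its target occurs in the unitary restriction. The restriction of the whole unitary dual to a parabolic subgroup is due to Liu--Oshima--Yu \cite{LOY}, with a second proof in \cite{ABF}.

\subsection*{Main results}

Let $n\geq 2$ and let $G=\Orm^+(1,n+1)$ be the subgroup of $\Orm(1,n+1)$ preserving the forward light cone. For $1\leq m\leq n-1$ put
$$d=n-m,\qquad G'=\Orm^+(1,m+1),\qquad H=G'\times\Orm(d),\qquad \rho=\tfrac n2,\qquad\rho'=\tfrac m2,\qquad q=\lceil\tfrac m2\rceil.$$
Since $\Orm(1,n+1)=G\times\{\pm1\}$ and $\Orm(1,m+1)\times\Orm(d)=H\times\{\pm1\}$, nothing is lost by working with the pair $(G,H)$. The easier case $m=0$ is settled in Remark~\ref{rem:m0}.

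We label irreducible representations of orthogonal groups by partitions. We write $\ell(\sigma)$ for the number of non-zero parts of $\sigma$ and $|\sigma|$ for their sum, and $\delta\prec\sigma$ means $\sigma_1\geq\delta_1\geq\sigma_2\geq\delta_2\geq\cdots$. Let $\pi_{\sigma,\lambda}$ be the normalized principal series of $G$ induced from the $\Orm(n)$-representation $\sigma$ and $\lambda\in\C$. Unitary closures carry a hat. Up to tensoring with $\det$, a non-trivial irreducible unitary representation of $G$ is one of the following (see Theorem~\ref{thm:dual}):
\begin{itemize}
\item a unitary principal series representation $\hat\pi_{\sigma,\lambda}$, $\lambda\in i\R$;
\item a complementary series representation $\hat\pi_{\sigma,\lambda}$, $\ell(\sigma)-\rho<\lambda<0$;
\item a representation $\widehat\Pi_\kappa$, where $\kappa$ is a partition with $1\leq p=\ell(\kappa)\leq\frac{n+1}{2}$.
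\end{itemize}
Here $\Pi_\kappa$ has lowest $K$-type $\kappa$. It is cohomological for the finite-dimensional representation $F_{\kappa^-}$ with highest weight $\kappa^-=(\kappa_1-1,\dots,\kappa_p-1)$, and it belongs to the discrete series if $p=\frac{n+1}2$. The corresponding representations of $G'$ are called $\tau_{\delta,\nu}$, $\Pi'_\gamma$ and $F'_{\gamma^-}$. The index $k$ below always runs over integers.

We begin with $m=n-1$. In this case the restriction to $H$ carries the same information as the restriction from $\Orm(1,n+1)$ to $\Orm(1,n)$ (see Remark~\ref{rem:compare}).

\begin{theoremalph}[see Corollary~\ref{cor:d1}]\label{A}
Let $m=n-1$ and put
$\cT_\delta=\int^\oplus_{i\R_+}\hat\tau_{\delta,\nu}\boxtimes(\mathbf 1\oplus\sgn)\,d\nu$.
\begin{enumerate}
\item For $\ell(\sigma)-\rho<\lambda<0$,
$$\hat\pi_{\sigma,\lambda}|_H\simeq\bigoplus_{\delta\prec\sigma}\Big(\cT_\delta\oplus\bigoplus_{0\leq k<-\lambda-\frac12}\hat\tau_{\delta,\lambda+\frac12+k}\boxtimes\sgn^{|\sigma|-|\delta|+k}\Big).$$
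\item For $1\leq p=\ell(\kappa)\leq\frac{n+1}2$,
$$\widehat\Pi_\kappa|_H\simeq\bigoplus_{\substack{\gamma\prec\kappa\\ \ell(\gamma)=p}}\widehat\Pi'_\gamma\boxtimes\sgn^{|\kappa|-|\gamma|}\ \oplus\bigoplus_{\substack{\delta\prec\kappa\\ \ell(\delta)=p-1}}\Big(\cT_\delta\oplus\bigoplus_{0\leq k<\rho'-p}\hat\tau_{\delta,p-\rho'+k}\boxtimes\sgn^{|\kappa|-|\delta|+k}\Big),$$
where the sum over $\gamma$ is omitted if $p=\frac{n+1}2$.
\end{enumerate}
\end{theoremalph}

Up to twists by characters, Theorems B, C and D of \cite{W} concern the cases $\sigma=(1^p)$, $\kappa=(1^p)$ and $\kappa=(j+1)$.

For general $m$ we need three more pieces of notation. Let $S_{\alpha/\beta}$ be the skew Schur module of shape $\alpha/\beta$ of $\C^d$, viewed as a representation of $\Orm(d)$, and let $S_k=\operatorname{Sym}^k(\C^d)$. For a representation $\Sigma$ of $\Orm(n-1)$ or $\Orm(n)$ put
$$\cT(\Sigma)=\bigoplus_{\delta\in\widehat{\Orm(m)}}\ \bigoplus_{\eta\in\widehat{\Orm(d)}}\dim\Hom_{\Orm(m)\times\Orm(d-1)}(\delta\boxtimes\eta,\Sigma)\int^\oplus_{i\R_+}\hat\tau_{\delta,\nu}\boxtimes\eta\,d\nu.$$
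Let $\mathcal D$ be the set of parameters of the discrete series $\widehat\Pi'_\gamma\boxtimes\eta$ of $H$. It is empty for even $m$, and for odd $m$ it consists of all $(\gamma,\eta)$ with $\ell(\gamma)=q$ and $\eta\in\widehat{\Orm(d)}$. For $(\gamma,\eta)\in\mathcal D$ and a representation $\sigma$ of $\Orm(n)$ put
$$N_{\gamma,\eta}(\sigma)=\sum_{\mu\succ\gamma,\ \ell(\mu)=q}\dim\Hom_{\Orm(m+1)\times\Orm(d-1)}(\mu\boxtimes\eta,\sigma).$$

\begin{theoremalph}[see Theorem~\ref{thm:compl}]\label{B}
For $\lambda\in i\R$ and for $\ell(\sigma)-\rho<\lambda<0$,
$$\hat\pi_{\sigma,\lambda}|_H\simeq\cT(\sigma)\oplus\bigoplus_{(\gamma,\eta)\in\mathcal D}N_{\gamma,\eta}(\sigma)\,\widehat\Pi'_\gamma\boxtimes\eta\ \oplus\bigoplus_{0\leq k<-\operatorname{Re}\lambda-\frac d2}\ \bigoplus_{\delta\subseteq\sigma}\hat\tau_{\delta,\lambda+\frac d2+k}\boxtimes(S_{\sigma/\delta}\otimes S_k).$$
\end{theoremalph}

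\begin{theoremalph}[see Theorem~\ref{thm:cohom}]\label{C}
Let $1\leq p=\ell(\kappa)\leq\frac{n+1}2$, and let $\Sigma_\kappa$ be the sum of the $\Orm(n-1)$-representations $\delta\prec\kappa$ with $\ell(\delta)=p-1$.
\begin{enumerate}
\item If $p\leq q$, then
$$\widehat\Pi_\kappa|_H\simeq\cT(\Sigma_\kappa)\oplus\bigoplus_{\substack{\gamma\subseteq\kappa\\ \ell(\gamma)=p}}\widehat\Pi'_\gamma\boxtimes S_{\kappa/\gamma}\ \oplus\bigoplus_{\substack{\delta\subseteq\kappa\\ \ell(\delta)<p}}\ \bigoplus_{0\leq k<\rho'-p}\hat\tau_{\delta,p-\rho'+k}\boxtimes S_{\kappa/(\delta_1,\dots,\delta_{p-1},-k)}.$$
\item If $p>q$, then
$$\widehat\Pi_\kappa|_H\simeq\cT(\Sigma_\kappa)\oplus\bigoplus_{(\gamma,\eta)\in\mathcal D}M_{\gamma,\eta}(\kappa)\,\widehat\Pi'_\gamma\boxtimes\eta,$$
where, with $\xi_j=(\kappa_1,\dots,\kappa_j,\kappa_{j+2}-1,\dots,\kappa_p-1)$,
$$M_{\gamma,\eta}(\kappa)=\sum_{j=0}^{p-1}(-1)^{p-1-j}N_{\gamma,\eta}(\xi_j)+(-1)^{p-q}\dim\Hom_{G'_0\times\Orm(d)}(F'_{\gamma^-}\boxtimes\eta,F_{\kappa^-}).$$
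\end{enumerate}
\end{theoremalph}

The branching laws of \cite{MO} are the cases $\ell(\sigma)=0$ and $\ell(\kappa)=1$. There, as in \cite{W}, the discrete spectrum is finite, whereas in Theorems~\ref{B} and \ref{C}(ii) it can be infinite. The case $\lambda\in i\R$ of Theorem~\ref{B} is standard Mackey theory, and for $m=n-1$ the tempered cases belong to the Gross--Prasad theory (cf.\ \cite{KS3}); we include them to have a complete list. Our theorems determine the unitary equivalence class of each restriction. Unlike \cite{MO,W}, we do not compute Plancherel densities for particular families of intertwining operators.

\subsection*{Method of proof}

The group $H$ has an open orbit $\cO$ and a closed orbit $Y=S^m$ on $S^n$. Each unitary representation of the list is a subquotient of a Sobolev space on $S^n$. The sections with compact support in $\cO$ generate an $H$-subrepresentation, which we identify with a subrepresentation of an $L^2$-space on $\cO$. Its orthogonal complement is a quotient of a space of finite jets along $Y$. It has finite length and is unitary, so it suffices to know its class in the Grothendieck group. The representation $\Pi_\kappa$ is resolved by a Bernstein--Gelfand--Gelfand (BGG) complex. Both parts of its restriction are therefore Euler characteristics, up to cohomology groups which can be computed from the de Rham complex. No classification of symmetry breaking operators is needed.

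Some of the ingredients have a history. Discrete summands were obtained from traces on submanifolds by Neretin--Olshanski \cite{NO} and, for the present groups, in \cite{SV,Z,MOZ}. The open orbit is the starting point of \cite{W}. The polar decomposition of a restriction map is the device of \'Olafsson--{\O}rsted \cite{OO}, and our estimate of the invariant norms uses the spectrum generating operator of \cite{BOO}.

\subsection*{Structure of this article}

Section~\ref{sec:compact} contains two identities for compact orthogonal groups. Section~\ref{sec:dual} recalls the BGG complex and the unitary dual, and Section~\ref{sec:norms} compares the invariant norms with Sobolev norms. The open orbit is treated in Section~\ref{sec:open} and the closed orbit in Sections~\ref{sec:closed} and \ref{sec:jets}. The main theorems are deduced in Section~\ref{sec:laws}.

\subsection*{Notation}

Square brackets denote classes in the Grothendieck group of representations of finite length. For $H$ these are always the classes of the underlying Harish-Chandra modules. The identity component of $G$ is $G_0$, and $\R_+=(0,\infty)$.

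\section{Representations of compact orthogonal groups}\label{sec:compact}

The irreducible representations of $\Orm(n)$ correspond to the set $\Lambda(n)$ of partitions whose first two columns have total length at most $n$. They are self-dual. Each is of the form $\sigma$ or $\sigma\otimes\det$ with $\ell(\sigma)\leq\frac n2$, and $\sigma\otimes\det\cong\sigma$ if and only if $\ell(\sigma)=\frac n2$. The classical branching rule is
\begin{equation}\label{eq:weyl}
\sigma|_{\Orm(n-1)}\cong\bigoplus_{\delta\in\Lambda(n-1),\ \delta\prec\sigma}\delta.
\end{equation}

Let $\alpha,\beta$ be weakly decreasing sequences of $r$ integers. The module $S_{\alpha/\beta}$ is unchanged when the same integer is added to all entries, and this defines it when some entries are negative. It vanishes unless $\beta_i\leq\alpha_i$ for all $i$, which we write as $\beta\subseteq\alpha$. With $S_k=0$ for $k<0$, the Jacobi--Trudi formula \cite[I.5]{Mac} reads
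\begin{equation}\label{eq:JT}
[S_{\alpha/\beta}]=\det\big([S_{\alpha_i-\beta_l-i+l}]\big)_{1\leq i,l\leq r}.
\end{equation}
We also use the stable branching rule
\begin{equation}\label{eq:stable}
\sigma|_{\Orm(m)\times\Orm(d)}\cong\bigoplus_{\delta\subseteq\sigma}\delta\boxtimes S_{\sigma/\delta}\qquad\text{if }\ell(\sigma)\leq\tfrac m2.
\end{equation}
Indeed, by Littlewood's formula (see \cite{KT}) the character of $\sigma$ is a sum $\sum_\beta\pm s_{\sigma/\beta}$ of skew Schur functions of the eigenvalues, where the range of $\beta$ and the signs depend neither on $\sigma$ nor on $n$. Then \eqref{eq:stable} follows from $s_{\sigma/\beta}(x,y)=\sum_\delta s_{\delta/\beta}(x)s_{\sigma/\delta}(y)$.

From now on $\kappa$ is a partition with $1\leq p=\ell(\kappa)\leq\frac{n+1}2$, and $a=\kappa^-$, with $a_i=0$ for $i>p$. The partitions in Theorem~\ref{C} are
$$\xi_j=(a_1+1,\dots,a_j+1,a_{j+2},a_{j+3},\dots),\qquad0\leq j<p.$$
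Each of them has at most $p-1$ parts.

\begin{lemma}\label{lem:sums}
\begin{enumerate}
\item As virtual representations of $\Orm(n-1)$,
$$\sum_{j<p}(-1)^{p-1-j}[\xi_j]=[\Sigma_\kappa].$$
\item If $p\leq q$ and $k\geq0$, then as virtual representations of $\Orm(m)\times\Orm(d)$,
$$\sum_{j<p}(-1)^{p-1-j}[\xi_j\otimes S_{k+a_{j+1}+p-j}]=\sum_{\delta\subseteq\kappa,\ \ell(\delta)<p}[\delta\boxtimes S_{\kappa/(\delta_1,\dots,\delta_{p-1},-k)}].$$
\end{enumerate}
\end{lemma}

\begin{proof}
Ad (i). For $1\leq j\leq p$ let $\Sigma^j$ be the sum of all $\delta$ with
$$a_i+1\geq\delta_i\geq a_{i+1}+1\quad(i<j),\qquad a_{i+1}\geq\delta_i\geq a_{i+2}\quad(i\geq j).$$
These $\delta$ have at most $p-1\leq\frac{n-1}2$ parts, so they lie in $\Lambda(n-1)$. By \eqref{eq:weyl}, $\xi_0$ restricts to $\Sigma^1$. For $j\geq1$ the relation $\delta\prec\xi_j$ allows $a_{j+2}\leq\delta_j\leq a_j+1$. Separating $\delta_j\leq a_{j+1}$ from $\delta_j>a_{j+1}$ shows that $\xi_j$ restricts to $\Sigma^j\oplus\Sigma^{j+1}$. The alternating sum is therefore $[\Sigma^p]=[\Sigma_\kappa]$.

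Ad (ii). Expand \eqref{eq:JT} for $\alpha=\kappa$ and $\beta=(\delta_1,\dots,\delta_{p-1},-k)$ along the last column. The entry in row $j+1$ is $[S_{k+a_{j+1}+p-j}]$, its sign is $(-1)^{p-1-j}$, and its minor is $[S_{\xi_j/\delta}]$. Since $\ell(\xi_j)\leq q-1<\frac m2$, summing over $\delta$ and applying \eqref{eq:stable} gives the claim.
\end{proof}

\section{The unitary dual of \texorpdfstring{$\Orm^+(1,n+1)$}{O+(1,n+1)}}\label{sec:dual}

This section collects known results. They also hold for $n=1$, and we apply them to $G'$ with primed notation.

\subsection{Principal series representations}

Let $K=\Orm(n+1)$ and let $P=MAN$ be a minimal parabolic subgroup of $G$ with $M=\Orm(n)$. Identify $\mathfrak a_\C^*$ with $\C$ so that the positive root is $1$. Then $\pi_{\sigma,\lambda}=\Ind_P^G(\sigma\otimes e^\lambda\otimes\mathbf 1)$ is the space of smooth sections of
$$\cV_{\sigma,\lambda}=G\times_P(\sigma\otimes e^{\lambda+\rho}\otimes\mathbf 1)\to G/P=S^n.$$
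By \eqref{eq:weyl} its $K$-types are the $\mu\in\Lambda(n+1)$ with $\mu\succ\sigma$, each with multiplicity one. In the non-compact picture, sections are functions on $\Nbar\cong\R^n$. The group $\Nbar$ acts by translations and $A\cong\R$ acts by $f(X)\mapsto e^{(\lambda+\rho)t}f(e^tX)$.

\subsection{The BGG complex}

For a finite-dimensional representation $F$ of $G$, let $E_j(F)$ be the space of smooth sections of $G\times_PH^j(\nbar,F)$, where $N$ acts trivially on the fibre.

\begin{theorem}[\cite{CSS,CD} and \cite{Kos}]\label{thm:BGG}
\begin{enumerate}
\item There are $G$-invariant differential operators $D_j:E_j(F)\to E_{j+1}(F)$ which form a complex. It is homotopy equivalent to the de Rham complex $\Omega^\bullet(S^n)\otimes F$, and the chain maps and homotopies are $G$-invariant differential operators. In particular
$$0\to F\to E_0(F)\to\dots\to E_{n-1}(F)\to E_n(F)$$
is exact.
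\item If $F$ is an irreducible $\g$-module with highest weight $(b_1,\dots,b_{\lfloor\rho\rfloor+1})$, then the weights of $\mathfrak a$ on $H^j(\nbar,F)$ are $\lambda+\rho$, where
$$\lambda=j-\rho-b_{j+1}\quad(j<\rho),\qquad\lambda=\pm b_{j+1}\quad(j=\rho),\qquad\lambda=j-\rho+b_{n-j+1}\quad(j>\rho).$$
\end{enumerate}
\end{theorem}

We take $F=F_a$, the restriction to $G$ of the representation of $\Orm(n+2,\C)$ labelled by $a=\kappa^-$. We write $E_j=E_j(F)$ and $E_{-1}=F$. Kostant's theorem \cite{Kos} gives $E_j=\pi_{\xi_j,\lambda_j}$ for $0\leq j\leq p$, where
\begin{equation}\label{eq:Ej}
\lambda_j=j-\rho-a_{j+1}\quad(j<p),\qquad
(\xi_p,\lambda_p)=\begin{cases}(\kappa,\,p-\rho)&\text{if }p\leq\frac n2,\\ (\xi_{p-1}\otimes\det,\,-\lambda_{p-1})&\text{if }p=\frac{n+1}2.\end{cases}
\end{equation}
No twist by $\det$ occurs for $j<\rho$. Indeed, Kostant's highest weight vector is a tensor in the null eigenvectors of $\mathfrak a$ orthogonal to $\C^n$ and in $\ell(\xi_j)<\frac n2$ isotropic basis vectors of $\C^n$, so it is fixed by a reflection in $M$. The last case of \eqref{eq:Ej} follows by Poincar\'e duality for $\nbar$. We define
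$$\Pi_\kappa=D_{p-1}E_{p-1}\subseteq E_p,\qquad\text{so that}\qquad\Pi_\kappa\cong E_{p-1}/D_{p-2}E_{p-2}.$$
Here $D_{-1}$ is the inclusion of $F$ into $E_0$.

\subsection{Classification}

\begin{theorem}[\cite{Hi,Th}, see also {\cite[Section~3]{LOY}} and {\cite[Chapters~14--16]{KS2}}]\label{thm:dual}
\leavevmode
\begin{enumerate}
\item The representations $\Pi_\kappa$, and the representations $\pi_{\sigma,\lambda}$ with $\ell(\sigma)-\rho<\lambda<0$, are irreducible and unitarizable.
\item Up to tensoring with $\det$, every non-trivial irreducible unitary representation of $G$ is the closure of one of these or of an irreducible $\pi_{\sigma,\lambda}$ with $\lambda\in i\R$.
\item The discrete series is empty for even $n$. For odd $n$ it consists of the $\widehat\Pi_\kappa$ with $\ell(\kappa)=\frac{n+1}2$. The $K$-types of such a $\Pi_\kappa$ are the $\mu\succ\kappa$ with $\ell(\mu)=\frac{n+1}2$. Its restriction to $G_0$ is the sum of the two discrete series representations with the infinitesimal character of $F_{\kappa^-}$.
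\end{enumerate}
\end{theorem}

The classification is usually stated for $G_0$. It carries over because $G_0=\ker\det$ has index two in $G$, so that an irreducible representation of $G$ is determined up to $\det$ by any constituent of its restriction.

Suppose that $n$ is even and $\ell(\sigma)\leq\rho$. The infinitesimal characters of $\pi_{\sigma,\lambda}|_{G_0}$ are $(\sigma_1+\rho-1,\dots,\sigma_{\rho-1}+1,\pm\sigma_\rho,\lambda)$, and that of $\Pi_\kappa$ has last coordinate $a_{\rho+1}=0$. Thus every unitary infinitesimal character has a coordinate in $i\R$, and we obtain the following.

\begin{corollary}\label{cor:nonunitary}
Let $n$ be even. No irreducible unitary representation of $G_0$ has the infinitesimal character of a finite-dimensional module whose highest weight $b$ satisfies $b_{\rho+1}\neq0$.
\end{corollary}

\section{Invariant inner products and Sobolev norms}\label{sec:norms}

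Let $W^s$ be the $L^2$-Sobolev space of order $s$ of sections of $\cV_{\sigma,\lambda}$. The Casimir operator $\Delta$ of $K$ is elliptic and acts on the $K$-type $\mu$ by $\sum_i\mu_i(\mu_i+n+1-2i)$. Since $(\mu_2,\mu_3,\dots)$ takes only finitely many values, the square of the norm of $W^s$ is equivalent to $\sum_\mu(1+\mu_1)^{2s}\|f_\mu\|^2_{L^2(K)}$.

\begin{lemma}\label{lem:norm}
Let $\lambda\in\R$ and let $V$ be a $(\g,K)$-submodule of $\pi_{\sigma,\lambda}$ with an invariant positive semidefinite Hermitian form. On each $K$-type $\mu$ of $V$ the form is a multiple $c(\mu)$ of the $L^2(K)$-inner product. There is $C>0$ such that
$$C^{-1}\leq c(\mu)(1+\mu_1)^{2\lambda}\leq C\qquad\text{whenever }c(\mu)\neq0.$$
\end{lemma}

\begin{proof}
The first statement follows from multiplicity one. Let $\g=\mathfrak k\oplus\mathfrak s$ be the Cartan decomposition and identify $X\in\mathfrak s_\C\cong\C^{n+1}$ with a linear function $z_X$ on $S^n$. The spectrum generating identity of \cite[Section~2]{BOO} states that
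$$\pi_{\sigma,\lambda}(X)=(\lambda+\rho)z_X-\nabla_{\operatorname{grad}z_X}=\tfrac12[\Delta,z_X]+\lambda z_X.$$
Let $z=z_X$ be a highest weight vector, and let $f$ be a highest weight vector in a $K$-type $\mu$ of $V$ with $\mu_1>|\lambda|+2$. The product $zf$ is non-zero and lies in the $K$-type $\mu^+=(\mu_1+1,\mu_2,\dots)$. The eigenvalues of $\Delta$ on $\mu^+$ and $\mu$ differ by $2(\mu_1+\rho)$. Hence $\pi_{\sigma,\lambda}(X)f=(\mu_1+\rho+\lambda)zf$, and $\mu^+$ occurs in $V$. Likewise, the $\mu$-component of $\pi_{\sigma,\lambda}(\overline X)(zf)$ is that of $(\lambda-\mu_1-\rho)|z|^2f$. Invariance of the form gives
$$(\mu_1+\rho+\lambda)\,c(\mu^+)=(\mu_1+\rho-\lambda)\,c(\mu).$$
For fixed $(\mu_2,\mu_3,\dots)$ and large $\mu_1$, the number $c(\mu)$ is therefore a constant multiple of $\Gamma(\mu_1+\rho-\lambda)/\Gamma(\mu_1+\rho+\lambda)\sim\mu_1^{-2\lambda}$. Only finitely many constants occur.
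\end{proof}

We apply this to the complementary series, to the submodule $\Pi_\kappa\subseteq E_p$, and to the form on $E_{p-1}$ pulled back by $D_{p-1}$.

\begin{corollary}\label{cor:sobolev}
Up to equivalence of norms the following holds.
\begin{enumerate}
\item For $\ell(\sigma)-\rho<\lambda<0$ the Hilbert space of $\hat\pi_{\sigma,\lambda}$ is $W^{-\lambda}$.
\item The Hilbert space of $\widehat\Pi_\kappa$ is the closure of $\Pi_\kappa$ in $W^{-\lambda_p}$. The operator $D_{p-1}$ extends to a bounded surjection $W^{-\lambda_{p-1}}\to\widehat\Pi_\kappa$, whose kernel is the closure of $D_{p-2}E_{p-2}$.
\end{enumerate}
\end{corollary}

\section{The contribution of the open orbit}\label{sec:open}

View $S^n$ as the set of forward light rays through vectors $(v,w)\in\R^{1,m+1}\times\R^d$. The group $H$ has the closed orbit $Y=\{w=0\}\cong S^m$ and the open orbit $\cO=\{w\neq0\}$. Normalizing $|w|=1$ shows that $\cO$ is the product of the hyperbolic space $G'/K'$ and $S^{d-1}$. Thus
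$$\cO=H/L,\qquad L=K'\times\Orm(d-1),\qquad K'=\Orm(m+1).$$
The group $L$ lies in $K$ and acts in the standard way on the tangent space $\R^{m+1}\oplus\R^{d-1}$. Hence $\cV_{\sigma,\lambda}|_\cO\cong H\times_L\sigma$ for all $\lambda$. We write $L^2(H/L,\sigma)$ for the square integrable sections of this bundle, and $C_c^\infty(\cO)$ for the smooth sections with compact support in $\cO$ of the bundle under consideration.

\subsection{Comparison of two closures}

\begin{lemma}\label{lem:graph}
Let $\cH$ be a unitary representation of $H$ which is continuously and equivariantly embedded in the distribution sections of $\cV_{\sigma,\lambda}$. Assume that no non-zero element of $\cH$ is supported in $Y$. If $U\subseteq\cH\cap C_c^\infty(\cO)$ is an $H$-invariant subspace, then its closures in $\cH$ and in $L^2(H/L,\sigma)$ are unitarily equivalent.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the closure of $\{(u,u):u\in U\}$ in the unitary representation $\cH\oplus L^2(H/L,\sigma)$. Every $(u,v)\in\Gamma$ satisfies $u|_\cO=v$ as distributions. By the assumption, both projections are injective on $\Gamma$. They are bounded $H$-maps with dense range in the two closures of $U$. The unitary parts of their polar decompositions identify $\Gamma$ with each closure.
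\end{proof}

\subsection{The Plancherel decomposition of \texorpdfstring{$L^2(H/L,\sigma)$}{L2(H/L)}}

By Harish-Chandra's Plancherel theorem \cite{HC}, the Plancherel measure of $H$ is equivalent to the sum of Lebesgue measure on the families $\hat\tau_{\delta,\nu}\boxtimes\eta$, $\nu\in i\R_+$, and counting measure on the discrete series. These representations are irreducible and pairwise inequivalent. For a finite-dimensional representation $V$ of $L$, taking $L$-invariants in $L^2(H)\otimes V$ gives
$$L^2(H/L,V)\simeq\int^\oplus_{\widehat H}\tau\otimes\cM_V(\tau)\,d\tau,\qquad\cM_V(\tau)=(\tau^\vee\otimes V)^L$$
(cf.\ \cite{Cam}). Since $L$ contains $K'$, the space $\cM_V(\tau)$ is finite-dimensional and consists of $K'$-finite vectors. Frobenius reciprocity and Theorem~\ref{thm:dual}(iii) give
\begin{equation}\label{eq:mult}
\dim\cM_\sigma(\hat\tau_{\delta,\nu}\boxtimes\eta)=\dim\Hom_{\Orm(m)\times\Orm(d-1)}(\delta\boxtimes\eta,\sigma),\qquad\dim\cM_\sigma(\widehat\Pi'_\gamma\boxtimes\eta)=N_{\gamma,\eta}(\sigma).
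\end{equation}
Therefore
\begin{equation}\label{eq:L2}
L^2(H/L,\sigma)\simeq\cT(\sigma)\oplus\bigoplus_{(\gamma,\eta)\in\mathcal D}N_{\gamma,\eta}(\sigma)\,\widehat\Pi'_\gamma\boxtimes\eta.
\end{equation}

An $H$-invariant differential operator $D$ from $H\times_LV$ to $H\times_LV'$ is right differentiation by an element of $(U(\h)\otimes\Hom(V,V'))^L$. This element induces a linear map $D(\tau):\cM_V(\tau)\to\cM_{V'}(\tau)$. Under the identification $\cM_V(\tau)=\Hom_H(\tau^\infty,C^\infty(H/L,V))$ it is composition with $D$. In particular $D\mapsto D(\tau)$ respects sums and products.

\begin{lemma}\label{lem:range}
The closure of $DC_c^\infty(\cO)$ in $L^2(H/L,V')$ is $\int^\oplus\tau\otimes\im D(\tau)\,d\tau$.
\end{lemma}

\begin{proof}
For $f\in C_c^\infty(\cO)$ the Fourier transform $\tilde f(\tau)=\int_H\tau(h)\otimes f(h)\,dh$ satisfies $\widetilde{Df}(\tau)=(1\otimes D(\tau))\tilde f(\tau)$. This gives one inclusion.

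The closure is $H$-invariant and $H$ is of type I, so the closure is stable under multiplication by bounded measurable functions on $\widehat H$. Let $g$ be orthogonal to it, and let $(f_i)$ be a dense sequence in $C_c^\infty(\cO)$. Then for almost every $\tau$ the vector $\tilde g(\tau)$ is orthogonal to all $(1\otimes D(\tau))\tilde f_i(\tau)$. As $\tau$ is irreducible, the $\tilde f_i(\tau)$ are dense in $\tau\otimes\cM_V(\tau)$. Hence $\tilde g(\tau)\perp\tau\otimes\im D(\tau)$ almost everywhere.
\end{proof}

\subsection{The BGG complex on the open orbit}

\begin{prop}\label{prop:open}
Let $\mathcal B_\kappa$ be the closure of $D_{p-1}C_c^\infty(\cO)$ in $L^2(H/L,\xi_p)$. Then
$$\mathcal B_\kappa\simeq\begin{cases}\cT(\Sigma_\kappa)&\text{if }p\leq q,\\ \cT(\Sigma_\kappa)\oplus\bigoplus_{(\gamma,\eta)\in\mathcal D}M_{\gamma,\eta}(\kappa)\,\widehat\Pi'_\gamma\boxtimes\eta&\text{if }p>q.\end{cases}$$
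\end{prop}

\begin{proof}
By Lemma~\ref{lem:range} the multiplicity of $\tau$ is the rank of $D_{p-1}(\tau)$. By Theorem~\ref{thm:BGG}(i), the complex formed by the maps $D_j(\tau)$ is homotopy equivalent to the complex obtained in the same way from $\Omega^\bullet(H/L)\otimes F$. The latter is the relative Lie algebra complex $(\tau^\vee\otimes\bigwedge^\bullet(\h/\mathfrak l)^*\otimes F)^L$. Consequently
\begin{equation}\label{eq:rank}
\rk D_{p-1}(\tau)=\sum_{j=0}^{p-1}(-1)^{p-1-j}\Big(\dim\cM_{\xi_j}(\tau)-\dim H^j(\h,L;\tau^\vee\otimes F)\Big).
\end{equation}
Write $\tau=\tau'\boxtimes\eta$ and $F|_H=\bigoplus_iF'_i\boxtimes U_i$ with irreducible $F_i'$. By the K\"unneth formula,
\begin{equation}\label{eq:kunneth}
H^\bullet(\h,L;\tau^\vee\otimes F)=\bigoplus_iH^\bullet(\g',K';(\tau')^\vee\otimes F'_i)\otimes\Hom_{\Orm(d)}\big(\eta,U_i\otimes H^\bullet(S^{d-1})\big).
\end{equation}

Let $\tau'=\hat\tau_{\delta,\nu}$ with $\nu\in i\R_+$. Its infinitesimal character is not real, so \eqref{eq:kunneth} vanishes by Wigner's lemma \cite[I.4.1]{BW}. By \eqref{eq:mult}, \eqref{eq:rank} and Lemma~\ref{lem:sums}(i), the continuous part of $\mathcal B_\kappa$ is $\cT(\Sigma_\kappa)$.

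Now let $m=2q-1$ and $\tau'=\widehat\Pi'_\gamma$ with $\ell(\gamma)=q$. If $p\leq q$, then every $\Orm(m+1)$-constituent of $\xi_{p-1}$ has at most $p-1<q$ parts by \eqref{eq:weyl}. So $\cM_{\xi_{p-1}}(\tau)=0$ and $\tau$ does not occur.

Suppose that $p>q$. A discrete series representation of $G'_0$ has no $(\g',\mathfrak k')$-cohomology with irreducible coefficients unless the infinitesimal characters match, and then it has one-dimensional cohomology, in degree $q$ (see \cite[II.5.3]{BW}). The two constituents of $\Pi'_\gamma|_{G'_0}$ are exchanged by $K'/K'_0$. Hence the first factor in \eqref{eq:kunneth} is $\C$, placed in degree $q$, if $F'_i\cong F'_{\gamma^-}$ over $G'_0$, and it is zero otherwise. From $q<p\leq\frac{n+1}2=q+\frac d2$ we get $d\geq2$ and $p-1<q+d-1$. So only $H^0(S^{d-1})=\C$ contributes to \eqref{eq:rank}. It does so in degree $j=q$, with dimension $\dim\Hom_{G'_0\times\Orm(d)}(F'_{\gamma^-}\boxtimes\eta,F)$. Thus \eqref{eq:rank} equals $M_{\gamma,\eta}(\kappa)$.
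\end{proof}

\section{The contribution of the closed orbit}\label{sec:closed}

Choose $P$ so that $eP\in Y$ and $A\subseteq G'$. Then $M\cap H=\Orm(m)\times\Orm(d)$. In the coordinates $(x,y)\in\R^m\times\R^d$ on $\Nbar$, the orbit $Y$ is given by $y=0$, and $\Nbar'=\Nbar\cap H$ acts by translations in $x$. For a representation $U$ of $M\cap H$ let $\tau_{U,\nu}$ be the corresponding principal series of $H$, so that $\tau_{\delta\boxtimes\eta,\nu}=\tau_{\delta,\nu}\boxtimes\eta$.

Let $E=\pi_{\sigma,\lambda}$ with $\lambda\in\R$. For $\nu\in\R$ let $E^{\geq\nu}$ be the space of sections whose derivatives of all orders $k<\nu-\lambda-\frac d2$ vanish on $Y$. This is a decreasing $H$-invariant filtration. The conormal bundle of $Y$ has fibre $\C^d$, on which $A$ acts with weight $1$. Taking the leading Taylor coefficient therefore gives
\begin{equation}\label{eq:graded}
E^{\geq\nu}/E^{\geq\nu+1}\cong\tau_{\sigma\otimes S_k,\nu}\qquad\text{for }\nu=\lambda+\tfrac d2+k,\quad k\in\Z,
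\end{equation}
since $\lambda+\rho+k=\nu+\rho'$. In particular $E/E^{\geq0}$ is an admissible representation of $H$ of finite length.

The next lemma is a standard fact about Sobolev spaces. We include the proof because the borderline case $s-\frac d2\in\Z$ is needed.

\begin{lemma}\label{lem:trace}
Let $s=-\lambda>0$ and let $W_0^s$ be the closure of $C_c^\infty(\cO)$ in $W^s$. Then $E\cap W^s_0=E^{\geq0}$.
\end{lemma}

\begin{proof}
By the trace theorem, restriction to $Y$ of a derivative of order $k<s-\frac d2$ is continuous from $W^s$ to $L^2(Y)$. This proves $E\cap W_0^s\subseteq E^{\geq0}$.

For the converse it suffices, by the Hahn--Banach theorem, to show that every distribution $u$ of Sobolev class $-s$ supported in $Y$ annihilates $E^{\geq0}$. Using a partition of unity we may assume that $u$ is scalar and has compact support in $\R^m\times\{0\}$. Then $u$ is a finite sum $\sum_\alpha u_\alpha(x)\otimes\partial_y^\alpha\delta_0(y)$, and
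$$\int_{\R^m}\int_{\R^d}\Big|\sum_\alpha\hat u_\alpha(v)(iw)^\alpha\Big|^2(1+|v|^2+|w|^2)^{-s}\,dw\,dv<\infty.$$
The inner integral diverges if the polynomial in $w$ is non-zero of degree at least $s-\frac d2$. So $u_\alpha=0$ for $|\alpha|\geq s-\frac d2$, and $u$ annihilates $E^{\geq0}$.
\end{proof}

\begin{prop}\label{prop:closed}
Let $s=-\lambda>0$, let $Z\subseteq E$ be an $H$-invariant subspace, and let $\cH$ be a unitary representation of $H$. Let $T:W^s\to\cH$ be a bounded surjective $H$-map whose kernel is the closure of $Z$. Denote by $\cH_\cO$ the closure of $TC_c^\infty(\cO)$. Then $\cH_\cO^\perp$ is a finite direct sum of irreducible representations, and its Harish-Chandra module is that of $E/(Z+E^{\geq0})$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:trace} the map $E/E^{\geq0}\to W^s/W_0^s$ is injective, and it has dense image. Each $(K\cap H)$-isotypic component of the source is finite-dimensional and dense in the corresponding component of the target. So the map is bijective on $(K\cap H)$-finite vectors.

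Now $\cH_\cO^\perp\cong\cH/\cH_\cO$ is the quotient of $W^s/W_0^s$ by the closure of the image of $Z$. Taking the closure does not change finite-dimensional isotypic components. Hence the continuous $H$-map $E\to\cH/\cH_\cO$ identifies the $(K\cap H)$-finite vectors of the target with the quotient of those of $E/E^{\geq0}$ by the image of those of $\overline Z\subseteq E$. This is what we mean by the Harish-Chandra module of $E/(Z+E^{\geq0})$; in our applications $Z$ is closed in $E$. Finally, an admissible unitary representation of finite length is a finite direct sum of irreducible ones.
\end{proof}

\section{Jets of the BGG complex}\label{sec:jets}

Put $J_j=E_j/E_j^{\geq0}$ for $0\leq j\leq p$ and $J_{-1}=F$. In view of Proposition~\ref{prop:closed} we have to determine
$$Q_\kappa=E_{p-1}/(D_{p-2}E_{p-2}+E_{p-1}^{\geq0}).$$
The subspace $D_{p-2}E_{p-2}=\ker D_{p-1}$ is closed. By Corollary~\ref{cor:sobolev}(ii) and Proposition~\ref{prop:closed}, the Harish-Chandra module of $Q_\kappa$ is unitarizable.

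\subsection{The graded complex}

By \eqref{eq:Ej} all $\lambda_j+\frac d2$ lie in $\rho'+\Z$, and in this section $\nu$ runs over $\rho'+\Z$. Let $C_j$ be the space of polynomial $\Nbar'$-invariant sections over $\Nbar$ of the bundle defining $E_j$. A $G$-invariant differential operator has constant coefficients in the non-compact picture, so the $C_j$ form a complex. For $0\leq j\leq p$,
$$C_j=\xi_j\otimes\C[y]=\bigoplus_\nu C_j^\nu,\qquad C_j^\nu=\xi_j\otimes S_{\nu-\lambda_j-\frac d2},$$
and $A$ acts on $C_j^\nu$ with weight $\nu+\rho'$. Each $C^\nu_\bullet$ is a complex of $(M\cap H)$-modules. Let $E'_\bullet(F)$ be the BGG complex of $G'$ with coefficients in $F$, on which $\Orm(d)$ acts through $F$.

\begin{lemma}\label{lem:graded}
Let $0\leq j<p$.
\begin{enumerate}
\item $D_j$ maps $E_j^{\geq\nu}$ into $E_{j+1}^{\geq\nu}$. The resulting map $\tau_{C_j^\nu,\nu}\to\tau_{C_{j+1}^\nu,\nu}$ of graded pieces is induced from $C_j^\nu\to C^\nu_{j+1}$.
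\item $\bigoplus_\nu\tau_{H^j(C^\nu),\nu}\cong E'_j(F)$.
\item If $j<\rho'$, then $H^j(C^\nu)=0$ for $\nu>j-\rho'$. If $j>\rho'$, then $H^j(C^\nu)=0$ for $\nu\leq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ad (i). By $A$-equivariance, $D_j=D_j(\partial_x,\partial_y)$ is homogeneous of degree $\lambda_{j+1}-\lambda_j$. So it lowers the order of vanishing along $y=0$ by at most this number, and the terms containing $\partial_x$ lower it by strictly less. On leading Taylor coefficients it therefore acts pointwise in $x$, by $D_j(0,\partial_y)$. This proves the claim over $\Nbar'$, and $H$-equivariance gives it on all of $Y$.

Ad (ii). By Theorem~\ref{thm:BGG}(i), $C_\bullet$ has the same cohomology as the complex of polynomial $\Nbar'$-invariant elements of $\Omega^\bullet(\R^m\times\R^d)\otimes F$. Here the notion of a polynomial section is the same in the flat trivialization and in the non-compact picture, because $\nbar$ acts nilpotently on $F$. Evaluation at $x=0$ identifies this complex with the tensor product of the Chevalley--Eilenberg complex $\bigwedge^\bullet(\nbar')^*\otimes F$ and the polynomial de Rham complex of $\R^d$. By the Poincar\'e lemma, $H^j(C_\bullet)\cong H^j(\nbar',F)$ as $(M\cap H)A$-modules. Inducing to $H$ gives (ii).

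Ad (iii). Apply Theorem~\ref{thm:BGG}(ii) to the irreducible $\g'$-constituents of $F$.
\end{proof}

By (i) the $J_j$ form a complex, and $Q_\kappa$ is the cokernel of $J_{p-2}\to J_{p-1}$.

\subsection{The case \texorpdfstring{$p\leq q$}{p<=q}}

\begin{lemma}\label{lem:exact}
If $p\leq q$, then $0\to F\to J_0\to\dots\to J_{p-1}\to Q_\kappa\to0$ is exact.
\end{lemma}

\begin{proof}
Let $\widetilde E_\bullet$ be the complex of infinite jets along $Y$ of sections in $E_\bullet$. Differential operators act on infinite jets. By Theorem~\ref{thm:BGG}(i), $\widetilde E_\bullet$ is therefore homotopy equivalent to the complex of $F$-valued forms on a tubular neighbourhood $Y\times\R^d$ whose coefficients are formal power series in the normal variable. The homotopy formula for the normal Euler vector field contracts this complex onto $\Omega^\bullet(Y)\otimes F$. Hence $H^j(\widetilde E_\bullet)=H^j(S^m)\otimes F$.

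The kernel $\widetilde E_j^{\geq0}$ of $\widetilde E_j\to J_j$ is complete for its filtration, with graded pieces $\tau_{C_j^\nu,\nu}$, $\nu\geq0$. Since $p-1<\rho'$, Lemma~\ref{lem:graded} and exactness of induction show that these graded complexes are exact in degrees $j\leq p-1$. Solving order by order gives $H^j(\widetilde E_\bullet^{\geq0})=0$ for $j\leq p-1$. By the long exact sequence, $F\to J_0$ is injective, and the complex $J_0\to J_1\to\cdots$ has cohomology $H^j(S^m)\otimes F$ in degrees $j\leq p-2$. As $p-2<m$, this is $F$ for $j=0$ and zero otherwise.
\end{proof}

\begin{prop}\label{prop:Qsmall}
If $p\leq q$, then
$$[Q_\kappa]=\sum_{\gamma\subseteq\kappa,\ \ell(\gamma)=p}[\Pi'_\gamma\boxtimes S_{\kappa/\gamma}]+\sum_{\delta\subseteq\kappa,\ \ell(\delta)<p}\ \sum_{0\leq k<\rho'-p}[\tau_{\delta,p-\rho'+k}\boxtimes S_{\kappa/(\delta_1,\dots,\delta_{p-1},-k)}].$$
\end{prop}

\begin{proof}
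By Lemma~\ref{lem:exact} and \eqref{eq:graded},
$$[Q_\kappa]=(-1)^p[F]+\sum_{\nu<0}\ \sum_{j=0}^{p-1}(-1)^{p-1-j}[\tau_{C_j^\nu,\nu}].$$
We split the sum over $\nu$ at the negative number $p-1-\rho'$.

First let $\nu\leq p-1-\rho'$. Since $p\leq q\leq\frac n2$, we have $\lambda_p+\frac d2=p-\rho'$, so $C_p^\nu=0$. We may therefore replace $C_j^\nu$ by $H^j(C^\nu)$ in the inner sum. By Lemma~\ref{lem:graded}(iii), all cohomology in degrees $j<p$ lies in this range of $\nu$. By Lemma~\ref{lem:graded}(ii), these terms together with $(-1)^p[F]$ add up to
$$(-1)^p[F]+\sum_{j=0}^{p-1}(-1)^{p-1-j}[E'_j(F)]=[D'_{p-1}E'_{p-1}(F)],$$
where the equality is Theorem~\ref{thm:BGG}(i) for $G'$. Since $\ell(a)\leq q\leq\frac{m+2}2$, formula \eqref{eq:stable} for $\Orm(n+2)$ gives $F|_H=\bigoplus_{b\subseteq a}F'_b\boxtimes S_{a/b}$. Put $\gamma=(b_1+1,\dots,b_p+1)$. Then $D'_{p-1}E'_{p-1}(F'_b)=\Pi'_\gamma$ by definition, and $S_{a/b}=S_{\kappa/\gamma}$. This yields the first sum of the proposition.

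The remaining values are $\nu=p-\rho'+k$ with $0\leq k<\rho'-p$. For these, $C_j^\nu=\xi_j\otimes S_{k+a_{j+1}+p-j}$ by \eqref{eq:Ej}, and Lemma~\ref{lem:sums}(ii) yields the second sum.
\end{proof}

\subsection{The case \texorpdfstring{$p>q$}{p>q}}

\begin{prop}\label{prop:Qlarge}
If $p>q$, then $[Q_\kappa]=0$.
\end{prop}

\begin{proof}
In both cases of \eqref{eq:Ej} we have $\lambda_p+\frac d2\geq p-\rho'>0$. So $J_p=0$ and $Q_\kappa=H^{p-1}(J_\bullet)$. The filtration of $J_\bullet$ is finite. By Lemma~\ref{lem:graded}(i), every composition factor of $Q_\kappa$ therefore occurs in some $\tau_{H^{p-1}(C^\nu),\nu}$ with $\nu<0$.

We have $p-1\geq\rho'$. If $p-1>\rho'$, these modules vanish by Lemma~\ref{lem:graded}(iii). If $p-1=\rho'$, then $m$ is even. By Lemma~\ref{lem:graded}(ii) and Theorem~\ref{thm:BGG}(ii), the terms with $\nu<0$ come from $\g'$-constituents of $F$ whose highest weight $b$ has $b_{\rho'+1}\neq0$, and they have the infinitesimal characters of these constituents. By Corollary~\ref{cor:nonunitary} they have no unitarizable composition factor. Since $Q_\kappa$ is unitarizable, it has no composition factor at all.
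\end{proof}

\section{Branching laws}\label{sec:laws}

\begin{theorem}\label{thm:compl}
For $\lambda\in i\R$ and for $\ell(\sigma)-\rho<\lambda<0$,
$$\hat\pi_{\sigma,\lambda}|_H\simeq L^2(H/L,\sigma)\oplus\bigoplus_{0\leq k<-\operatorname{Re}\lambda-\frac d2}\ \bigoplus_{\delta\subseteq\sigma}\hat\tau_{\delta,\lambda+\frac d2+k}\boxtimes(S_{\sigma/\delta}\otimes S_k).$$
Together with \eqref{eq:L2} this is Theorem~\ref{B}.
\end{theorem}

\begin{proof}
The Hilbert space is $\cH=W^s$ with $s=-\operatorname{Re}\lambda\geq0$, by Corollary~\ref{cor:sobolev}(i) in the complementary case. It consists of square integrable sections on $S^n$, so no non-zero element is supported in $Y$. By Lemma~\ref{lem:graph}, the closure $\cH_\cO$ of $C_c^\infty(\cO)$ is equivalent to $L^2(H/L,\sigma)$. If $s=0$, then $\cH_\cO=\cH$ and we are done.

If $s>0$, then Proposition~\ref{prop:closed} with $Z=0$ and \eqref{eq:graded} give
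$$[\cH_\cO^\perp]=\sum_{0\leq k<-\lambda-\frac d2}[\tau_{\sigma\otimes S_k,\lambda+\frac d2+k}].$$
Each parameter $\nu=\lambda+\frac d2+k$ in this sum satisfies $\ell(\sigma)-\rho'<\nu<0$. If the sum is non-empty, then $\ell(\sigma)<\rho'$ and \eqref{eq:stable} applies. For $\delta\subseteq\sigma$ we have $\ell(\delta)-\rho'<\nu<0$, so $\tau_{\delta,\nu}$ is an irreducible complementary series representation. As $\cH_\cO^\perp$ is the direct sum of the closures of its composition factors, the theorem follows.
\end{proof}

\begin{theorem}\label{thm:cohom}
For every $\kappa$ with $1\leq\ell(\kappa)\leq\frac{n+1}2$ we have $\widehat\Pi_\kappa|_H\simeq\mathcal B_\kappa\oplus\widehat Q_\kappa$, and the decompositions of Theorem~\ref{C} hold.
\end{theorem}

\begin{proof}
Let $\cH=\widehat\Pi_\kappa$, $s=-\lambda_{p-1}>0$ and $Z=D_{p-2}E_{p-2}$. Let $\cH_\cO$ be the closure of $D_{p-1}C_c^\infty(\cO)$ in $\cH$. By Corollary~\ref{cor:sobolev}(ii) and Proposition~\ref{prop:closed}, $\cH_\cO^\perp$ is the direct sum $\widehat Q_\kappa$ of the closures of the composition factors of $Q_\kappa$.

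To obtain $\cH_\cO\simeq\mathcal B_\kappa$ from Lemma~\ref{lem:graph}, we must show that an element $u\in\cH\subseteq W^{-\lambda_p}$ supported in $Y$ is zero. For $p\leq\frac n2$ this is clear, since $-\lambda_p\geq0$.

Let $p=\frac{n+1}2$. Then $p\geq2$ and $p>q$. By \eqref{eq:Ej}, $W^{-\lambda_p}$ is the dual of the Sobolev completion $W^s$ of $E_{p-1}$, under a pairing which is $K$-invariant up to $\det$. The $K$-types $\mu$ of $Z$ satisfy $\mu\succ\xi_{p-2}$, hence $\mu_p\leq\kappa_p-1$. By Theorem~\ref{thm:dual}(iii), the $K$-types of $\cH$ satisfy $\mu_p\geq\kappa_p$ and $\mu^\vee\otimes\det\cong\mu$. So $u$ annihilates $Z$. It annihilates $C_c^\infty(\cO)$ because of its support. By Proposition~\ref{prop:Qlarge} we have $\cH_\cO=\cH$, which means that $Z+C_c^\infty(\cO)$ is dense in $W^s$. Therefore $u=0$.

It remains to insert Propositions~\ref{prop:open}, \ref{prop:Qsmall} and \ref{prop:Qlarge}. The $G'$-representations in Proposition~\ref{prop:Qsmall} are irreducible by Theorem~\ref{thm:dual}(i), because $p\leq\frac{m+1}2$ and $\ell(\delta)-\rho'<p-\rho'+k<0$ there.
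\end{proof}

\begin{corollary}\label{cor:d1}
For $m=n-1$ the decompositions of Theorem~\ref{A} hold.
\end{corollary}

\begin{proof}
Here $d=1$, so $\cT(\delta)=\cT_\delta$ for $\delta\in\Lambda(n-1)$. The module $S_{\alpha/\beta}$ is $\sgn^{|\alpha|-|\beta|}$ if $\alpha_1\geq\beta_1\geq\alpha_2\geq\dots\geq\alpha_r\geq\beta_r$, and zero otherwise. If $m$ is odd and $\ell(\sigma)<\rho=q$, then $N_{\gamma,\eta}(\sigma)=0$. So Theorem~\ref{B} and \eqref{eq:weyl} give part (i). For $p\leq\frac n2$ we have $p\leq q$, and part (ii) is Theorem~\ref{C}(i). For $p=\frac{n+1}2$ the number $m$ is even, so $\mathcal D$ is empty and part (ii) is Theorem~\ref{C}(ii).
\end{proof}

Since $\det|_H=\det\boxtimes\det$, the twists by $\det$ follow at once. By Theorem~\ref{thm:dual}(ii) we have thus covered every irreducible unitary representation of $G$.

\begin{remark}\label{rem:compare}
Extend a representation of $G$ to $\Orm(1,n+1)$ by letting $-1$ act by $\varepsilon\in\{\pm1\}$. A summand $\tau\boxtimes\sgn^e$ in Theorem~\ref{A} then becomes the representation of $\Orm(1,n)=G'\times\{\pm1\}$ which extends $\tau$ and on which $-1$ acts by $(-1)^e\varepsilon$. This translates Theorem~\ref{A} into the notation of \cite{W}. For $\kappa=(j+1)$ and $\gamma=(1)$ it gives the summand $\widehat\Pi'_{1,\mp(-1)^j}$ of $\hat I_{0,j,\pm}$, in agreement with \cite{MO}. The factor $(-1)^j$ does not appear in the statement of \cite[Theorem~D(i)]{W}.
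\end{remark}

\begin{remark}
The smallest case of Theorem~\ref{C}(ii) with discrete spectrum is $n=3$, $m=1$, $\kappa=(1,1)$. Here $F$ and $\xi_0$ are trivial and $\xi_1=\C^3$. Only $\gamma=(1)$ contributes, and $M_{(1),\eta}(\kappa)=\dim\eta^{\Orm(1)}-\dim\eta^{\Orm(2)}$. So the discrete spectrum is the infinite sum of the $\widehat\Pi'_{(1)}\boxtimes\eta$ over all two-dimensional irreducible representations $\eta$ of $\Orm(2)$.
\end{remark}

\begin{remark}\label{rem:m0}
For $m=0$ one has $\hat\pi_{\sigma,\lambda}|_H\simeq\cT(\sigma)$ and $\widehat\Pi_\kappa|_H\simeq\cT(\Sigma_\kappa)$, where $\tau_{\delta,\nu}$ now means the two-dimensional representation $\Ind_A^{G'}(e^\nu)$. Indeed, the Plancherel measure of $G'=\Orm^+(1,1)$ is carried by these representations with $\nu\in i\R_+$, and Sections~\ref{sec:open} and \ref{sec:closed} apply unchanged with $\mathcal D$ empty. On the pieces \eqref{eq:graded} with $\nu<0$ the group $A$ acts by the non-unitary characters $e^{\pm\nu}$. Hence $\cH_\cO^\perp=0$ in Proposition~\ref{prop:closed}. This replaces Section~\ref{sec:jets} in the proofs of Theorems~\ref{thm:compl} and \ref{thm:cohom}.
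\end{remark}

\begin{thebibliography}{99}

\bibitem{ABF} C.~Arends, F.~Bang-Jensen and J.~Frahm, \emph{Explicit Hilbert spaces for the unitary dual of rank one orthogonal groups and applications}, arXiv:2406.11349.

\bibitem{BW} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem{BOO} T.~Branson, G.~\'Olafsson and B.~{\O}rsted, \emph{Spectrum generating operators and intertwining operators for representations induced from a maximal parabolic subgroup}, J. Funct. Anal. 135 (1996).

\bibitem{BS} M.~Burger and P.~Sarnak, \emph{Ramanujan duals II}, Invent. Math. 106 (1991).

\bibitem{CD} D.~Calderbank and T.~Diemer, \emph{Differential invariants and curved Bernstein--Gelfand--Gelfand sequences}, J. Reine Angew. Math. 537 (2001).

\bibitem{Cam} R.~Camporesi, \emph{The Helgason Fourier transform for homogeneous vector bundles over Riemannian symmetric spaces}, Pacific J. Math. 179 (1997).

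\bibitem{CSS} A.~\v{C}ap, J.~Slov\'ak and V.~Sou\v{c}ek, \emph{Bernstein--Gelfand--Gelfand sequences}, Ann. of Math. 154 (2001).

\bibitem{HC} Harish-Chandra, \emph{Harmonic analysis on real reductive groups III}, Ann. of Math. 104 (1976).

\bibitem{Hi} T.~Hirai, \emph{On irreducible representations of the Lorentz group of $n$-th order}, Proc. Japan Acad. 38 (1962).

\bibitem{KS1} T.~Kobayashi and B.~Speh, \emph{Symmetry breaking for representations of rank one orthogonal groups}, Mem. Amer. Math. Soc. 238 (2015).

\bibitem{KS2} T.~Kobayashi and B.~Speh, \emph{Symmetry breaking for representations of rank one orthogonal groups II}, Lecture Notes in Math. 2234, Springer, 2018.

\bibitem{KS3} T.~Kobayashi and B.~Speh, \emph{Distinguished representations of $\SO(n+1,1)\times\SO(n,1)$, periods and branching laws}, arXiv:1907.05890.

\bibitem{KT} K.~Koike and I.~Terada, \emph{Young-diagrammatic methods for the representation theory of the classical groups of type $B_n$, $C_n$, $D_n$}, J. Algebra 107 (1987).

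\bibitem{Kos} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961).

\bibitem{LOY} G.~Liu, Y.~Oshima and J.~Yu, \emph{Restriction of irreducible unitary representations of $\mathrm{Spin}(N,1)$ to parabolic subgroups}, arXiv:2010.01026.

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.

\bibitem{MOZ} J.~M\"ollers, B.~{\O}rsted and G.~Zhang, \emph{Invariant differential operators on H-type groups and discrete components in restrictions of complementary series of rank one semisimple groups}, J. Geom. Anal. 26 (2016).

\bibitem{MO} J.~M\"ollers and Y.~Oshima, \emph{Restriction of some unitary representations of $\Orm(1,N)$ to symmetric subgroups}, arXiv:1209.2312.

\bibitem{NO} Yu.~Neretin and G.~Olshanski, \emph{Boundary values of holomorphic functions, singular unitary representations of $\Orm(p,q)$, and their limits as $q\to\infty$}, Zap. Nauchn. Sem. POMI 223 (1995).

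\bibitem{OO} G.~\'Olafsson and B.~{\O}rsted, \emph{Generalizations of the Bargmann transform}, in: Lie theory and its applications in physics, World Scientific, 1996.

\bibitem{SV} B.~Speh and T.~N.~Venkataramana, \emph{Discrete components of some complementary series}, Forum Math. 23 (2011).

\bibitem{Th} E.~Thieleker, \emph{The unitary representations of the generalized Lorentz groups}, Trans. Amer. Math. Soc. 199 (1974).

\bibitem{W} C.~Weiske, \emph{Branching of unitary $\Orm(1,n+1)$-representations with non-trivial $(\g,K)$-cohomology}, arXiv:2106.13562.

\bibitem{Z} G.~Zhang, \emph{Discrete components in restriction of unitary representations of rank one semisimple Lie groups}, J. Funct. Anal. 269 (2015).

\end{thebibliography}
\end{document}
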